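\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\lct}{lct}

\title{Torsion in the cohomology of weak Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complex threefold with nef and big anticanonical class has torsion-free integral cohomology as soon as its anticanonical degree is at least $8$. No assumption is made on the Picard rank, on the anticanonical morphism or on base points. If the anticanonical system is free and contracts a divisor to a point, degree at least $4$ is enough. This answers a question of Corti, Haskins, Nordstr\"om and Pacini outside the three lowest degrees.
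\end{abstract}
\maketitle

\section{Introduction}
The torsion subgroup of $H^3(Y,\ZZ)$ is a birational invariant of a smooth projective variety $Y$. Artin and Mumford used it to show that certain quartic double solids with ten nodes are not rational \cite{AM}. It vanishes on every smooth Fano threefold, as one sees by going through the classification \cite{IP}. Answering a question of Beauville, Ottem and Rennemo showed that it can be nonzero on Fano manifolds of dimension at least $4$ \cite{OR}.

Between the smooth Fano threefolds and the examples of Artin and Mumford lie the \textit{weak Fano threefolds}, i.e.\ the smooth projective threefolds $Y$ with $-K_Y$ nef and big. They are the crepant resolutions of Gorenstein canonical Fano threefolds. Such a threefold is \textit{semi-Fano} if the morphism to its anticanonical model contracts no divisor to a point. The \textit{degree} $(-K_Y)^3$ is an even integer between $2$ and $72$ \cite{Pr72}. There are hundreds of thousands of deformation families of weak Fano threefolds \cite{CHNP} and they are not classified, so their cohomology cannot be inspected case by case.

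Corti, Haskins, Nordstr\"om and Pacini use these threefolds to produce asymptotically cylindrical Calabi--Yau threefolds, from which compact $G_2$-manifolds are assembled. They have to assume that $H^3(Y,\ZZ)$ is torsion-free, and they leave open whether this can ever fail \cite[Section 5]{CHNP}. Our result is the following.

\begin{thm}\label{main}
Let $Y$ be a weak Fano threefold. Assume that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $(-K_Y)^3\geq 8$;
\item $(-K_Y)^3\geq 4$, the system $|-K_Y|$ is base point free, and $Y$ is not semi-Fano.
\end{enumerate}
Then $\Br(Y)=0$ and $H^*(Y,\ZZ)$ is torsion-free.
\end{thm}

\begin{rmk}
This falls short of a complete answer. In degrees $2$, $4$ and $6$ we obtain the conclusion only in case (b) and under the hypotheses of Propositions \ref{conic} and \ref{adjoint}.
\end{rmk}

\begin{rmk}
Smoothness is essential, even in large degree. The Artin--Mumford double solid is a Gorenstein terminal Fano threefold of degree $16$, and its resolutions have nonzero Brauer group.
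\end{rmk}

\begin{rmk}
Several ideas in the proof come from earlier work. Running the minimal model program among weak Fano threefolds, with a separate treatment of those which contain a plane, is the method of Prokhorov \cite{Pr72} and Kaloghiros \cite{Kal}. Directing the program by a movable linear system goes back to Alexeev \cite{Al}, Campana--Flenner \cite{CF} and Mella \cite{Me}. Such programs end with singular Mori fibre spaces, and these can have nonzero unramified Brauer group. What we add is that the relevant ones cannot when they are birational contractions of a \emph{smooth} weak Fano threefold.
\end{rmk}

\subsection*{A remark on the notation}
We work over $\CC$. The letter $Y$ always denotes a (smooth) weak Fano threefold, and we set $L=-K_Y$. The \textit{genus} $g$ is defined by $L^3=2g-2$. Riemann--Roch and Kawamata--Viehweg vanishing give
\[
h^0(Y,L)=g+2.
\]
Hypothesis (a) means that $g\geq5$. A divisor $M$ is \textit{movable} if $|M|$ is nonempty and has no fixed component, and $\kappa(M)$ is its Iitaka dimension. A \textit{contraction} is a surjective morphism with connected fibres between normal projective varieties. A \textit{birational contraction} is a birational map whose inverse contracts no divisor. Projective bundles parametrize quotients.

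\section{Outline of the proof}
In Section \ref{sec_conic} we show that a weak Fano threefold fibred in conics has trivial Brauer group. In Section \ref{sec_adjoint} we suppose that $L$ is the sum of a big movable divisor and a nonzero effective one. The adjoint minimal model program then ends in a short list, and the dangerous members of this list carry conic fibrations. Part (b) of Theorem \ref{main} follows at that point.

Section \ref{sec_dp} deals with del Pezzo fibrations. In Section \ref{sec_proof} we prove part (a) by induction on the Picard rank. A divisorial extremal contraction either leads to another weak Fano threefold, or contracts a surface of degree at most $2$. In the second case we project from that surface.

The remainder of this section collects two general facts.

\subsection{The Brauer group}
The threefold $Y$ is \textit{of Fano type}: there is a klt pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ ample. Hence it is rationally connected \cite{Zh}, so it is simply connected and $H^i(Y,\cO_Y)=0$ for $i>0$. It follows that
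\[
\Br(Y)\simeq H^3(Y,\ZZ)_{\rm tors}\simeq H_2(Y,\ZZ)_{\rm tors}\simeq H^4(Y,\ZZ)_{\rm tors},
\]
and that there is no torsion in the other degrees. It therefore suffices to prove that $\Br(Y)=0$.

This condition is birationally invariant. It holds if $Y$ is rational. It also holds if $Y$ is birational to a smooth Fano threefold, see \cite{IP} and \cite[Section 1]{OR}.

\subsection{Flops}
On a $\QQ$-factorial variety of Fano type, the minimal model program of any divisor can be run and terminates, and nef divisors are semiample. The same is true over a base \cite{BCHM}.

\begin{lemma}\label{flops}
Let $Y$ be a weak Fano threefold. A flop of $Y$ is a weak Fano threefold with the same anticanonical model. Moreover:
\begin{enumerate}[\rm(i)]
\item a movable divisor becomes semiample after finitely many flops;
\item given a contraction $Y\to B$, a divisor which is movable over $B$ becomes semiample over $B$ after finitely many flops over $B$;
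\item a birational contraction $Y\dashrightarrow X$ to a normal projective variety becomes a morphism after finitely many flops.
\end{enumerate}
\end{lemma}
\begin{proof}
Threefold flops preserve smoothness \cite{Ko}, and they take place over the anticanonical model. Every step in the program of a movable divisor is small. Since $-K_Y$ is nef, and smooth threefolds have no small $K$-negative extremal contractions \cite{Mo}, every step is a flop. This proves (i) and (ii).

For (iii), let $M$ be the pull-back to $Y$ of a general very ample divisor $A$ on $X$. It is movable, and its section ring is that of $A$. Now apply (i).
\end{proof}

We will replace $Y$ by a flop without changing the notation. This affects neither $\Br(Y)$, nor linear systems, nor the numbers $L^2\cdot D$.

\section{Conic fibrations}\label{sec_conic}

\begin{lemma}\label{surface}
Let $B$ be a smooth projective surface of Fano type. Then any two connected reduced curves on $B$ of positive arithmetic genus meet.
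\end{lemma}
\begin{proof}
Let $C=\bigcup C_j$ be a connected reduced curve whose intersection matrix is negative semidefinite. There is a nonzero nef $\QQ$-divisor $N$ with $N\cdot C_j=0$ for all $j$. Indeed, if the matrix is definite we can take $N=A+\sum a_jC_j$, with $A$ ample and $a_j\geq0$. Otherwise its kernel contains a vector $N=\sum a_jC_j$ with all $a_j>0$.

The divisor $N$ is semiample. It defines a contraction $h\colon B\to B_0$ which sends $C$ to a point and whose fibres have dimension at most $1$. Hence $R^1h_*\cO_B$ surjects onto $H^1(C,\cO_C)$. By Kawamata--Viehweg vanishing $R^1h_*\cO_B=0$, so $p_a(C)=0$.

A connected reduced curve of positive arithmetic genus therefore supports a divisor of positive self-intersection. By the Hodge index theorem, two such curves cannot be disjoint.
\end{proof}

A \textit{standard conic bundle} is a conic bundle $W\to B$ of relative Picard rank $1$ between smooth projective varieties. Suppose that $B$ is a rational surface. We need the following facts, see \cite{AM}, \cite{Za} and the survey \cite{PrCB}.
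\begin{itemize}
\item The discriminant $\Delta\subset B$ is a nodal curve.
\item The normalization of each irreducible component of $\Delta$ carries a nonsplit double cover, branched only over singular points of $\Delta$.
\item If $\Delta$ is empty or connected, then $\Br(W)=0$.
\end{itemize}

\begin{proposition}\label{conic}
Let $Y$ be a weak Fano threefold of any degree. Suppose that there is a dominant rational map from $Y$ to a surface whose general fibre is an irreducible rational curve $\Gamma$ with $L\cdot\Gamma\leq2$. Then $\Br(Y)=0$.
\end{proposition}
\begin{proof}
Resolve the map by $\mu\colon\widehat Y\to Y$, and let $\widehat\Gamma\simeq\PP^1$ be a general fibre. We have $K_{\widehat Y}=\mu^*K_Y+R$, where $R$ is effective and its support is the exceptional locus. Then
\[
2\geq L\cdot\Gamma=2+R\cdot\widehat\Gamma,
\]
so $\widehat\Gamma$ misses the exceptional locus. The pull-back $M$ of a very ample divisor on the surface is therefore movable and satisfies $M\cdot\Gamma=0$, whence $\kappa(M)=2$. By Lemma \ref{flops}, after flops there is a contraction $f\colon Y\to B$ onto a surface, with general fibre $\PP^1$. Among all such contractions, defined on all threefolds obtained from $Y$ by flops, we choose one with $\rho(B)$ maximal.

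We claim that all the fibres of $f$ are curves. If not, let $Z\neq0$ be the divisorial part of the scheme-theoretic fibre over some point $b$. Local generators of $\mathfrak m_b$ give sections of $\cO_Y(-Z)$ with no common divisorial zero, so $-Z$ is movable over $B$. After flops over $B$, it defines a factorization
\[
Y\longrightarrow B'\longrightarrow B
\]
with $B'\to B$ birational. For $m>0$, the sheaf $f_*\cO_Y(-mZ)$ is an ideal with cosupport $\{b\}$, so it is not invertible. Thus no multiple of $Z$ is pulled back from $B$, and $B'\to B$ is not an isomorphism. This contradicts the maximality of $\rho(B)$.

Now run the $K$-minimal model program of $Y$ over $B$. All the extremal contractions have fibres of dimension at most $1$. By \cite{Mo}, each of them is either the blow-down to a smooth curve in a smooth threefold, or a standard conic bundle. The program ends with a standard conic bundle $W\to B_1$. The morphism $B_1\to B$ is birational and finite, hence an isomorphism. Thus $B$ is smooth. Being the image of $Y$, it is of Fano type \cite{FG}, and in particular it is rational.

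Every connected component of the discriminant $\Delta$ has positive arithmetic genus. Otherwise it would be a tree of smooth rational curves, and an end of this tree would carry a nonsplit double cover with at most one branch point. By Lemma \ref{surface}, $\Delta$ is empty or connected. Hence $\Br(Y)=\Br(W)=0$.
\end{proof}

\section{The adjoint program}\label{sec_adjoint}
We rely on two classification results. The first is the three-dimensional case of the main theorem of \cite{AT}.

\begin{thm}[Andreatta--Tasin]\label{AT}
Let $X$ be a projective $\QQ$-factorial terminal threefold and $A$ an ample Cartier divisor on $X$. If the contraction of a $(K_X+A)$-negative extremal ray is birational, then it is a weighted blow-up of a smooth point.
\end{thm}

The second is due to Fujita \cite{Fu} in the Gorenstein case, and to Campana--Flenner \cite{CF} and Sano \cite{Sa} in general. We do not need their bounds on the weight $i$.

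\begin{thm}\label{index}
Let $X$ be a $\QQ$-factorial terminal Fano threefold of Picard rank $1$. Suppose that $-K_X\equiv\lambda A$, with $A$ Cartier and $\lambda>1$. Then $X$ is a weighted projective space, a Gorenstein del Pezzo threefold of degree at least $4$, or one of the hypersurfaces
\[
X_2\subset\PP(1^4,i),\quad X_3\subset\PP(1^4,i),\quad X_4\subset\PP(1^3,2,i),\quad X_6\subset\PP(1^2,2,3,i)
\]
for some $i\geq1$. The varieties of the first two kinds are rational.
\end{thm}

\begin{proposition}\label{adjoint}
Suppose that $L\sim M+D$, where $M$ is nef and big and $D$ is effective and nonzero. If $h^0(Y,M)\geq4$ or $g\geq5$, then $\Br(Y)=0$.
\end{proposition}
\begin{proof}
We run the $(K_Y+M)$-minimal model program. We claim that, at each step, the threefold $X_j$ is terminal and the transform $M_j$ of $M$ is a nef and big Cartier divisor.

Since $M_j$ is nef, a $(K_{X_j}+M_j)$-negative extremal ray is $K_{X_j}$-negative, so the singularities remain terminal. If $M_j$ is trivial on the ray, it descends to a Cartier divisor on the target of the contraction, and the claim holds for $X_{j+1}$. Suppose that $M_j$ is positive on the ray and that the contraction $\varphi$ is birational. We apply Theorem \ref{AT} to the sum of $M_j$ and the pull-back of an ample divisor. It shows that $\varphi$ contracts a divisor $E$ to a smooth point. Hence $M_{j+1}$ is Cartier. It is nef because $\varphi^*M_{j+1}=M_j+aE$ with $a>0$. This proves the claim.

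As $K_Y+M\sim-D$ is not pseudo-effective, the program ends with a Mori fibre space $X\to Z$. Both $M_X$ and $-(K_X+M_X)$ are ample over $Z$. If $\dim Z=2$, then $M_X$ has degree $1$ on the general fibre. If $\dim Z=1$, then the general fibre is a plane or a quadric. In both cases $Z$ is rational, and so is $X$.

We may thus assume that $X$ is one of the hypersurfaces of Theorem \ref{index}. By Lemma \ref{flops}, we may also assume that $f\colon Y\to X$ is a morphism. We write
\[
L=f^*(-K_X)-G.
\]
Since $X$ is $\QQ$-factorial and terminal, $G$ is an effective $\QQ$-divisor whose support is the whole exceptional locus of $f$. Since $Y$ is smooth,
\begin{equation}\label{support}
f^{-1}(P)\subset\operatorname{Supp}G\quad\text{for every singular point }P\in X.
\end{equation}

If the equation of $X$ has degree at most $1$ in some variable, then $X$ is rational. Indeed, it is then birational either to a weighted projective space or to the product of $\PP^1$ and a rationally connected surface. After a change of coordinates, this happens in each of the following situations:
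\begin{itemize}
\item some weight exceeds half the degree;
\item two weights are equal to half the degree;
\item $X$ is a singular cubic in $\PP^4$;
\item a variable $z$ has weight half the degree, and $z^2$ does not occur in the equation.
\end{itemize}
If $X$ is smooth, we are done as well. What remains are singular hypersurfaces of the following three types.

\medskip
\noindent(1) $X=X_6\subset\PP(1,1,2,2,3)$, with coordinates $x_0,x_1,y_0,y,z$. After a linear change of $y_0,y$, the monomial $y^3$ does not occur, and the equation is
\[
z^2=Ay^2+By+C,\qquad A,B,C\in\CC[x_0,x_1,y_0].
\]
If $A=0$, then $X$ is rational as above. If $A\neq0$ and $B^2=4AC$, then $X$ is birational to the product of $\PP^1$ and a surface, so it is again rational. Otherwise, the general fibre of the projection to $\PP(1,1,2)$ is the irreducible rational curve
\[
\Gamma=\{z^2=x^2(ay^2+bx^2y+cx^4)\}\subset\PP(1,2,3).
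\]
We have $-K_X=\cO_X(3)$, so $-K_X\cdot\Gamma=3$. The curve $\Gamma$ passes through the point $P=(0:0:0:1:0)$, where $K_X$ is not Cartier. By \eqref{support}, its strict transform $\widetilde\Gamma\subset Y$ satisfies $G\cdot\widetilde\Gamma>0$. Hence the integer $L\cdot\widetilde\Gamma$ is at most $2$, and Proposition \ref{conic} applies.

\medskip
\noindent(2) $X=X_4\subset\PP(1,1,1,1,2)$, with coordinates $x_0,x_1,x_2,y,z$. We may assume that $X$ is singular at $P=(0:0:0:1:0)$. The equation is
\[
z^2=Ay^2+By+C,\qquad A,B,C\in\CC[x_0,x_1,x_2].
\]
As before, $X$ is rational if $A=0$ or $B^2=4AC$. Otherwise, the general fibre of the projection to $\PP^2$ is the irreducible rational curve
\[
\Gamma=\{z^2=x^2(ay^2+bxy+cx^2)\}\subset\PP(1,1,2).
\]
It satisfies $-K_X\cdot\Gamma=4$ and has two branches at $P$. Here $X$ is Gorenstein, so $G$ is an integral divisor. By \eqref{support} we get $G\cdot\widetilde\Gamma\geq2$. Hence $L\cdot\widetilde\Gamma\leq2$, and Proposition \ref{conic} applies again.

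\medskip
\noindent(3) $X=X_6\subset\PP(1,1,1,2,3)$. The Picard group is generated by $H=\cO_X(1)$, and $-K_X=2H$. Thus $M_X=H$ and $h^0(Y,M)\leq3$. By hypothesis, we must have $g\geq5$, so
\[
h^0(Y,2f^*H-G)=g+2\geq7=h^0(X,2H).
\]
Since $|2H|$ is base point free, $G=0$. This contradicts \eqref{support}, so this case does not occur.
\end{proof}

\begin{corollary}\label{movable}
Suppose that $L\sim M+D$, where $M$ is movable with $\kappa(M)\geq2$ and $D$ is effective and nonzero. If $h^0(Y,M)\geq4$ or $g\geq5$, then $\Br(Y)=0$.
\end{corollary}
\begin{proof}
After flops, $M$ is semiample. If it is big, we apply Proposition \ref{adjoint}. Otherwise it defines a contraction onto a surface. Since $L$ is big, the general fibre is a smooth rational curve of $L$-degree $2$, and we apply Proposition \ref{conic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
The system $|L|$ defines a generically finite morphism $Y\to\PP^{g+1}$, which contracts some prime divisor $D$ to a point. The hyperplanes through this point give $h^0(Y,L-D)\geq g+1\geq4$. The projection from the point has an image of dimension at least $2$. Hence Corollary \ref{movable} applies to the movable part of $|L-D|$.
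\end{proof}

\section{Del Pezzo fibrations}\label{sec_dp}
In this section, $\pi\colon Y\to\PP^1$ is a contraction with general fibre $F$, and $d=L^2\cdot F$. The surface $F$ is a weak del Pezzo surface of degree $d$, so $h^0(F,L_{|F})=d+1$ and
\begin{equation}\label{count}
h^0(Y,L-F)\geq g+1-d.
\end{equation}
We denote by $Y_\eta$ the generic fibre of $\pi$ and by $\rho(Y_\eta)$ its Picard rank over $\CC(t)$.

\begin{lemma}\label{generic}
If $d+\rho(Y_\eta)\geq6$, then $\Br(Y)=0$. In particular, this holds if $d\geq5$.
\end{lemma}
\begin{proof}
We run the minimal model program of $Y_\eta$ over $\CC(t)$. If it ends with a conic bundle, then Proposition \ref{conic} applies. Otherwise it ends with a del Pezzo surface of Picard rank $1$. Each step lowers the Picard rank by $1$ and raises the degree, so this surface has degree at least $d+\rho(Y_\eta)-1\geq5$. Such a surface has a $\CC(t)$-point and is rational over $\CC(t)$, see \cite[IV.6]{KoBook} and \cite{Is}. Hence $Y$ is rational.
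\end{proof}

\begin{lemma}\label{degree1}
If $d=1$ and $L-5F$ is effective, then $\Br(Y)=0$.
\end{lemma}
\begin{proof}
Let $D\in|L-5F|$, and let $c$ be a rational number with $0<c<\lct(F,D_{|F})$. Take a general $A\in|mL|$, with $m$ large and divisible. The pair $\left(Y,cD+\frac{1-c}{m}A\right)$ is klt over the generic point of $\PP^1$, and
\[
K_Y+cD+\tfrac{1-c}{m}A\sim_\QQ-5cF.
\]
By the canonical bundle formula \cite{Ka}, the left-hand side is the pull-back of the sum of $K_{\PP^1}$, an effective $\QQ$-divisor and a nef one. Hence $-5c\geq-2$, and so $\lct(F,D_{|F})\leq2/5$.

The pencil $|-K_F|$ has a single base point, at which all its members are smooth. Blowing up this point turns $D_{|F}$ into a fibre of a relatively minimal elliptic surface, with the same log canonical threshold. The thresholds of the Kodaira fibres are
\[
\begin{array}{c|cccccccc}
\text{type}&\mathrm{I}_n&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{I}_n^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\ \hline
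\lct&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6
\end{array}
\]
so $D_{|F}$ is of type $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$. The same holds on the geometric generic fibre.

The absolute Galois group of $\CC(t)$ acts on the dual graph and fixes the component through the base point. The distance from this component takes at least five values, so there are at least five orbits. The classes of the components are linearly independent, since together with the exceptional section they are independent on the elliptic surface. Thus $\rho(Y_\eta)\geq5$, and Lemma \ref{generic} applies.
\end{proof}

\begin{lemma}\label{degree2}
If $d=2$, $g\geq5$ and $L-(g-1)F$ is effective, then $\Br(Y)=0$.
\end{lemma}
\begin{proof}
Set $k=g-1\geq4$, and let $D\in|L-kF|$. A general $S\in|L|$ is a smooth K3 surface, by a theorem of Reid (see \cite[Section 4]{CHNP}). Write $e=F_{|S}$ and $D_S=D_{|S}$. Then $e$ is nef, and
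\[
e^2=0,\qquad D_S\cdot e=2,\qquad L\cdot D_S=2g-2-2k=0.
\]
By the Hodge index theorem, the components of $D_S$ are $(-2)$-curves with negative definite intersection matrix.

Choose a component $\Gamma$ with $n=\Gamma\cdot e>0$, and let $m$ be its multiplicity. We have
\[
mn\leq2\qquad\text{and}\qquad-2m\leq\Gamma\cdot D_S=-kn,
\]
so $kn^2\leq4$. This forces $k=4$, $n=1$, $m=2$, and equality in both inequalities. Hence $D'=D_S-2\Gamma$ is orthogonal to $\Gamma$, to $e$ and to $L$. It follows that $D'^2=0$, so $D'=0$. Therefore
\[
L_{|S}\sim2(2e+\Gamma).
\]
Twice a nef class on a K3 surface is base point free \cite{SD}. Since $H^1(Y,\cO_Y)=0$, the system $|L|$ is base point free too.

The general $S$ thus meets the components of $D$ transversally, and $D_S=2\Gamma$ gives $D=2D_0+D_1$, with $D_1$ disjoint from $S$. If $D_1\neq0$, its components are contracted to points by $|L|$, and Theorem \ref{main}(b) applies. If $D_1=0$, then $L\sim2M$, where $M=2F+D_0$ is effective, nef and big. In that case Proposition \ref{adjoint} applies.
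\end{proof}

\begin{proposition}\label{fibration}
Suppose that $g\geq5$. Then $\Br(Y)=0$, unless possibly $g=5$, $d=4$ and $h^0(Y,L-F)=2$.
\end{proposition}
\begin{proof}
By Lemma \ref{generic} we may assume that $d\leq4$. Outside the excluded case, \eqref{count} gives
\[
k:=h^0(Y,L-F)\geq\max(3,\,g+1-d).
\]
Let $M$ be the movable part of $|L-F|$. If $\kappa(M)\geq2$, we apply Corollary \ref{movable}. Otherwise $M\sim(k-1)F'$, where $F'$ is the fibre of a contraction to $\PP^1$ defined after flops. If $F'\not\sim F$, then $F+F'$ is movable of Iitaka dimension at least $2$. Moreover $L-F-F'$ is effective and nonzero, because $k\geq3$. Hence Corollary \ref{movable} applies again.

We are left with the case where $L-kF$ is effective. Since $L$ is nef,
\[
2g-2\geq kd\geq d\cdot\max(3,\,g+1-d).
\]
For $d=4$, this requires both $g\geq7$ and $g\leq5$. For $d=3$, it requires $g\leq4$. For $d=2$ we have $k\geq g-1$, and Lemma \ref{degree2} applies. For $d=1$ we have $k\geq g\geq5$, and Lemma \ref{degree1} applies.
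\end{proof}

We need the excluded case only when $\pi$ is extremal. Then $Y$ is the zero locus of a section of a split vector bundle on a scroll.

\begin{lemma}\label{quartic}
Suppose that $\pi$ is the contraction of a $K_Y$-negative extremal ray, and that $g=5$, $d=4$ and $h^0(Y,L-F)=2$. Then $\Br(Y)=0$.
\end{lemma}
\begin{proof}
The bundle $\cE=\pi_*\cO_Y(L)$ has rank $5$, with $h^0(\cE)=7$ and $h^0(\cE(-1))=2$. Hence
\[
\cE\simeq\cO(1)^{\oplus2}\oplus\cO^{\oplus3}\qquad\text{or}\qquad\cE\simeq\cO(2)\oplus\cO^{\oplus4}.
\]
Every fibre of $\pi$ is integral, and $L$ embeds it as a complete intersection of two quadrics in $\PP^4$ \cite{Mo,Fu}. Thus $Y$ is a complete intersection of two relative quadrics in $\PP(\cE)$. Let $\xi$ be the tautological class. As $K_{\PP(\cE)}=-5\xi$, adjunction shows that the two quadrics have classes $2\xi-bF$ and $2\xi+bF$, for some $b\geq0$.

Let $\Sigma\subset\PP(\cE)$ be the subbundle given by the maximal trivial quotient of $\cE$. It is $\PP^2\times\PP^1$ in the first case and $\PP^3\times\PP^1$ in the second.

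Suppose that $b>0$. Then the first quadric contains $\Sigma$. In the second case, this is impossible, since $F$ is integral and spans $\PP^4$. In the first case, $Y\cap\Sigma$ contains a surface $D$. The four sections of $\cO(1)^{\oplus2}$ vanish on $D$ and define a dominant map $Y\dashrightarrow\PP^1\times\PP^1$. Hence Corollary \ref{movable} applies to the movable part of $|L-D|$.

Suppose that $b=0$. Then $Y$ is diffeomorphic to the intersection of two general members of the free system $|2\xi|$. The morphism defined by this system contracts only the $\PP^1$-factor of $\Sigma$. It is therefore semismall, and so is its restriction to a general member. Applying twice the Lefschetz hyperplane theorem for semismall maps \cite[Part II, 1.1]{GM}, we get
\[
H_2(Y,\ZZ)\simeq H_2(\PP(\cE),\ZZ)\simeq\ZZ^2.\qedhere
\]
\end{proof}

\section{Degree at least eight}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
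We argue by induction on $\rho(Y)$, among all weak Fano threefolds of genus $g\geq5$. If $\rho(Y)=1$, then $Y$ is a smooth Fano threefold and $\Br(Y)=0$. Otherwise, let $\varphi\colon Y\to Y_1$ be the contraction of a $K_Y$-negative extremal ray. If $\varphi$ is a conic bundle, we apply Proposition \ref{conic}. If it is a del Pezzo fibration, we apply Proposition \ref{fibration} or Lemma \ref{quartic}.

We may thus assume that $\varphi$ contracts a divisor $E$, and we use Mori's classification \cite{Mo}. Suppose first that $Y_1$ is smooth, so that $\varphi$ is the blow-up of a point or of a smooth curve $C$. Then $\varphi^*(-K_{Y_1})$ is equal to $L+2E$ or to $L+E$. Hence $-K_{Y_1}$ is big, and it is nonnegative on every curve other than $C$. If it is nef, then $Y_1$ is a weak Fano threefold with $h^0(-K_{Y_1})\geq h^0(L)$, and we conclude by induction.

If it is not nef, then $\delta=-K_{Y_1}\cdot C<0$. The restriction $L_{|E}$ is the tautological class of the bundle $N_{C/Y_1}^\vee\otimes\cO_C(-K_{Y_1})$. This bundle is therefore nef, and its degree is $\delta+2-2g(C)$. It follows that $C\simeq\PP^1$ and that the bundle is $\cO^{\oplus2}$ or $\cO\oplus\cO(1)$.

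If $Y_1$ is singular, then $E$ is a plane or an irreducible quadric, and $L_{|E}=\cO(1)$. The cases not covered by the induction are listed in Table \ref{surfaces}.

\begin{table}[ht]
\centering
\caption{Exceptional divisors whose contraction is not a weak Fano threefold}\label{surfaces}
\begin{tabular}{llcc}
\toprule
$E$&$\varphi(E)$&$e=L^2\cdot E$&$h^0(E,L_{|E})$\\
\midrule
$\PP^1\times\PP^1$&curve with $\delta=-2$&$0$&$2$\\
$\mathbb F_1$&curve with $\delta=-1$&$1$&$3$\\
$\PP^2$&singular point&$1$&$3$\\
irreducible quadric&singular point&$2$&$4$\\
\bottomrule
\end{tabular}
\end{table}

In each of these cases, $e\leq2$ and
\[
h^0(Y,L-E)\geq(g+2)-(e+2)=g-e\geq3.
\]
Let $M$ be the movable part of $|L-E|$. If $\kappa(M)\geq2$, we conclude by Corollary \ref{movable}. Otherwise, after flops, $M\sim kF$, where $F$ is the fibre of a contraction $Y\to\PP^1$ and $k\geq g-e-1$. Since $L-kF-E$ is effective,
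\[
2g-2\geq kd+e.
\]
For $g=5$, this gives $d\leq(8-e)/(4-e)\leq3$. Hence $(g,d)\neq(5,4)$, and Proposition \ref{fibration} shows that $\Br(Y)=0$.
\end{proof}

\begin{thebibliography}{CHNP13}

\bibitem[Ale94]{Al} V. Alexeev, \emph{General elephants of $\QQ$-Fano 3-folds}, Compositio Math. 91 (1994).

\bibitem[AM72]{AM} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).

\bibitem[AT14]{AT} M. Andreatta and L. Tasin, \emph{Fano--Mori contractions of high length on projective varieties with terminal singularities}, Bull. London Math. Soc. 46 (2014).

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[CF93]{CF} F. Campana and H. Flenner, \emph{Projective threefolds containing a smooth rational surface with ample normal bundle}, J. Reine Angew. Math. 440 (1993).

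\bibitem[CHNP13]{CHNP} A. Corti, M. Haskins, J. Nordstr\"om and T. Pacini, \emph{Asymptotically cylindrical Calabi--Yau 3-folds from weak Fano 3-folds}, Geom. Topol. 17 (2013).

\bibitem[FG12]{FG} O. Fujino and Y. Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012).

\bibitem[Fuj90]{Fu} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem[GM88]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[IP99]{IP} V. Iskovskikh and Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Isk96]{Is} V. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

\bibitem[Kal11]{Kal} A.-S. Kaloghiros, \emph{The defect of Fano 3-folds}, J. Algebraic Geom. 20 (2011).

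\bibitem[Kaw98]{Ka} Y. Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. 120 (1998).

\bibitem[Kol89]{Ko} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).

\bibitem[Kol96]{KoBook} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Mel02]{Me} M. Mella, \emph{$\#$-minimal models of uniruled 3-folds}, Math. Z. 242 (2002).

\bibitem[Mor82]{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).

\bibitem[OR23]{OR} J. C. Ottem and J. V. Rennemo, \emph{Fano varieties with torsion in the third cohomology group}, with an appendix by J. Koll\'ar, arXiv:2309.10793.

\bibitem[Pro05]{Pr72} Yu. Prokhorov, \emph{On the degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. 196 (2005).

\bibitem[Pro18]{PrCB} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys 73 (2018).

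\bibitem[San96]{Sa} T. Sano, \emph{Classification of non-Gorenstein $\QQ$-Fano $d$-folds of Fano index greater than $d-2$}, Nagoya Math. J. 142 (1996).

\bibitem[SD74]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Zag77]{Za} A. Zagorskii, \emph{Three-dimensional conical fibrations}, Math. Notes 21 (1977).

\bibitem[Zha06]{Zh} Q. Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
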